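# A short proof of the $L^1$ Sobolev embedding for $\mathbb C$-elliptic operators on domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gmeineder and Raiţă proved that the inequality $\|D^{k-1}u\|_{L^{n/(n-1)}}\le C(\|\mathbb Au\|_{L^1}+\|u\|_{L^1})$ holds on a ball exactly when the operator $\mathbb A$ is $\mathbb C$-elliptic. The known proofs extend $u$ to $\mathbb R^n$ and apply Van Schaftingen's theorem on cancelling operators. We give a short, self-contained proof that needs neither step. It combines the classical representation formula on a cone with one elementary lemma on positive potentials, and it works on every bounded open set with the cone condition. The same lemma gives the Besov embeddings of Gmeineder and Raiţă.

## 1. Introduction

### The theorem

Let $n\ge2$ and $k\ge1$, and let $V\neq\{0\}$ and $W$ be finite-dimensional Euclidean spaces. Consider
$$\mathbb A=\sum_{|\alpha|=k}A_\alpha\partial^\alpha,\qquad \mathbb A[\xi]=\sum_{|\alpha|=k}\xi^\alpha A_\alpha,\qquad A_\alpha\in\mathscr L(V,W).$$
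The operator is *$\mathbb C$-elliptic* if $\mathbb A[\xi]$ is injective on $V+iV$ for all $\xi\in\mathbb C^n\setminus\{0\}$. The space $W^{\mathbb A,1}(\Omega)$ consists of all $u\in L^1(\Omega,V)$ with $\mathbb Au\in L^1(\Omega,W)$. Its norm is $\|\mathbb Au\|_{L^1}+\|u\|_{L^1}$.

A *cone* is a set $\Gamma=\{t\theta:0\le t\le R,\ \theta\in\Sigma\}$, where $R>0$ and $\Sigma\subset S^{n-1}$ is a closed cap of positive radius. For open $\Omega$, the set
$$\Omega_\Gamma=\{x:x+\Gamma\subset\Omega\}$$
is open. We say that $\Omega$ satisfies the *cone condition* if it is the union of finitely many sets $\Omega_\Gamma$. By compactness of the sphere, this is equivalent to the usual definition. Balls and bounded Lipschitz domains satisfy it.

**Theorem A.** *Let $\Omega\subset\mathbb R^n$ be a nonempty bounded open set with the cone condition. The following are equivalent.*

- **(a)** *$\mathbb A$ is $\mathbb C$-elliptic.*
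- **(a′)** *The null-space $\{u\in\mathscr D'(\mathbb R^n,V):\mathbb Au=0\}$ is finite-dimensional.*
- **(b)** *$W^{\mathbb A,1}(\Omega)\hookrightarrow W^{k-1,n/(n-1)}(\Omega,V)$.*
- **(b′)** *$\|D^{k-1}u\|_{L^{n/(n-1)}(\Omega)}\le C\|u\|_{W^{\mathbb A,1}(\Omega)}$ for all $u\in C^\infty(\overline\Omega,V)$.*
- **(c)** *$W^{\mathbb A,1}(\Omega)\hookrightarrow L^p(\Omega,V)$ for some $p>1$.*
- **(d)** *$W^{\mathbb A,1}(\Omega)$ embeds compactly in $W^{k-1,q}(\Omega,V)$ for all $1\le q<n/(n-1)$.*
- **(e)** *$W^{\mathbb A,1}(\Omega)$ embeds compactly in $L^1(\Omega,V)$.*

For a ball, this is the main theorem of Gmeineder and Raiţă [7]. It contains their Theorem 1.1, which is the case $k=1$, and the equivalence of (a′) and (b′) for all $k$, which is stated in their abstract. Their Besov refinement [7, Theorem 1.4] is Theorem B in Section 5.

### Previous proofs

To my knowledge, every previous proof of (a)⇒(b) for general $\mathbb A$ has three steps.

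1. **Extend $u$ to $\mathbb R^n$.** In [7] this is done by Jones's method. It uses Whitney cubes, reflections, chains, and Poincaré inequalities derived from a representation formula of Smith's type [10]. For $k=1$ there is a shorter route [7, §4.3]: extend by zero and use the trace theorem of Breit, Diening and Gmeineder [4]. Sharp trace theorems for all $k$ were later proved by Diening and Gmeineder [6]. Gmeineder, Raiţă and Van Schaftingen [8] derive traces and extensions from Smith's formula on half-spaces, under weaker hypotheses on $\mathbb A$.
2. **Show that $\mathbb A$ is cancelling.**
3. **Apply Van Schaftingen's inequality on $\mathbb R^n$** [16], which builds on work of Bourgain and Brezis [2]. Its proof uses a compatibility operator for $\mathbb A$, a duality estimate obtained by slicing, and Calderón–Zygmund theory.

For special operators, such as the gradient and the symmetric gradient, Gagliardo's lemma can replace step 3; see [14, 11].

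### What is new

The proof below removes all three steps. It keeps only Smith's formula, which the earlier proofs also need and which we prove in full.

That formula bounds $|D^{k-1}u(x)|$ by a Riesz potential of $|\mathbb Au|+|u|$ taken over a cone with vertex $x$. One such bound is not enough, because the potential of a point mass is not in $L^{n/(n-1)}$. However, *the cone can be chosen to avoid any prescribed point $y\ne x$*. Lemma 1 shows, by Tonelli's theorem and scaling, that this freedom alone gives the strong estimate.

The contribution is this observation and the direct proof of Lemma 1. The proof of Theorem A occupies Sections 2–4. Beyond basic real analysis, it quotes only Hilbert's Nullstellensatz. It also covers sets, such as a slit disc, that are not extension domains.

Several ingredients have antecedents.

- Lemma 2 is due to Smith [10] and builds on Sobolev's integral representation.
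- The exponential test functions in Section 4 go back to Aronszajn [1] and Smith. They are used in [7] for $k\ge2$.
- Modifying a kernel near one fixed point underlies the Hardy inequalities of Bousquet and Van Schaftingen [3].
- The closest relatives of Lemma 1 are Maz'ya's $\Phi$-inequalities, proved by Stolyarov [12, 13] and extended by Long and Zou [9]. With $\Phi(s,t)=\min(|s|,|t|)^p$, they also control the minimum of two potentials over disjoint cones. Their proofs are considerably longer multiscale arguments. The reduction to a two-point integral appears for $p=2$ in [12], and a dyadic form of identity (4) below appears in [9, §2].

None of these results is assumed here.

## 2. A lemma on positive potentials

For $x,y,z\in\mathbb R^n$ with $z\neq x$, put
$$w(x,y,z)=\frac{|y-z|}{|x-y|+|x-z|}\in[0,1].$$
This weight is small when $z$ is much closer to $y$ than to $x$.

**Lemma 1.** *Let $1<p\le2$, $a=n/p$ and $\delta>0$. Let $d\mu=f\,dz$ with $0\le f\in L^1(\mathbb R^n)$. Suppose that $U\ge0$ is measurable and that, for almost every $x$,*
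$$U(x)\le\int\frac{w(x,y,z)^\delta}{|x-z|^{a}}\,d\mu(z)\qquad\text{for every }y\in\mathbb R^n.\tag{1}$$
*Then $\|U\|_{L^p}\le C(n,p,\delta)\|f\|_{L^1}$.*

*Proof.* We may assume $\|f\|_{L^1}>0$. The potential $I(x)=\int|x-y|^{-a}\,d\mu(y)$ is positive, and it is finite almost everywhere because $0<a<n$. By (1) we have $U\le I$, so
$$U^p\le U\cdot I\cdot I^{p-2}.$$
Write the middle factor as an integral in $y$, and estimate $U$ by (1) *with that same $y$*:
$$U(x)^p\le\iint\frac{w(x,y,z)^\delta\,I(x)^{p-2}}{|x-y|^a\,|x-z|^a}\,d\mu(z)\,d\mu(y).\tag{2}$$

Let $m(y,z)=\mu\big(B(y,|y-z|)\big)$. Every point of this ball is within distance $\ell=2(|x-y|+|x-z|)$ of $x$. Hence $I(x)\ge\ell^{-a}m(y,z)$. Since $p\le2$ and $ap=n$,
$$I(x)^{p-2}\le\ell^{\,2a-n}\,m(y,z)^{p-2}.$$
Insert this in (2) and integrate in $x$:
$$\int U^p\,dx\le\iint J\,m(y,z)^{p-2}\,d\mu(z)\,d\mu(y),\qquad J=\int_{\mathbb R^n}\frac{w(x,y,z)^\delta\,\ell^{\,2a-n}}{|x-y|^a\,|x-z|^a}\,dx.\tag{3}$$

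The integrand of $J$ is invariant under rigid motions and homogeneous of degree $-n$ in $(x,y,z)$. So $J$ has the same value for all $y\ne z$. This value is finite, because the singularities at $y$ and $z$ have order $a<n$ and the integrand is $O(|x|^{-n-\delta})$ at infinity.

Finally, fix $y$. The function $M(r)=\mu(B(y,r))$ is continuous and nondecreasing, and it goes from $0$ to $\|f\|_{L^1}$. Therefore
$$\int m(y,z)^{p-2}\,d\mu(z)=\int_0^\infty M(r)^{p-2}\,dM(r)=\int_0^{\|f\|_{L^1}}t^{p-2}\,dt=\frac{\|f\|_{L^1}^{p-1}}{p-1}.\tag{4}$$
Now (3) gives $\int U^p\le\frac{J}{p-1}\|f\|_{L^1}^p$. ∎

## 3. The representation formula

For $u\in W^{\mathbb A,1}(\Omega)$, let $F=(\mathbb Au,u)$ in $\Omega$ and $F=0$ elsewhere.

**Lemma 2** (Smith). *Let $\mathbb A$ be $\mathbb C$-elliptic, let $\Gamma$ be a cone, and let $|\beta|\le k-1$. There is a kernel $K\in C^\infty(\mathbb R^n\setminus\{0\},\mathscr L(W\times V,V))$, vanishing outside $\Gamma$, such that*
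$$|K(z)|\le C|z|^{1-n},\qquad|DK(z)|\le C|z|^{-n},\tag{5}$$
*and such that, for every open $\Omega$ and every $u\in W^{\mathbb A,1}(\Omega)$, the weak derivative $\partial^\beta u$ exists in $\Omega_\Gamma$ and*
$$\partial^\beta u(x)=\int K(z-x)F(z)\,dz\qquad\text{for a.e. }x\in\Omega_\Gamma.\tag{6}$$

*Proof.* **Algebra.** Let $N=\dim V$. The $N\times N$ minors of the matrix $\mathbb A[\xi]$ have no common zero in $\mathbb C^n\setminus\{0\}$. By the Nullstellensatz, the ideal they generate contains a power of each $\xi_j$. It therefore contains all monomials of some degree $d\ge k$.

By Cramer's rule, each minor times $\mathrm{Id}_V$ has the form $P(\xi)\mathbb A[\xi]$ with a polynomial matrix $P$. Hence $\xi^\alpha\mathrm{Id}_V=P_\alpha(\xi)\mathbb A[\xi]$ for $|\alpha|=d$. In $P_\alpha$ we may keep only the terms of degree $d-k$, and only the real parts of their coefficients. Thus
$$\partial^\alpha u=P_\alpha(\partial)\,\mathbb Au\qquad\text{for }|\alpha|=d.\tag{7}$$

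**Taylor's formula on rays.** Let $R$ and $\Sigma$ be the radius and the cap of $\Gamma$. Choose $\phi\in C_c^\infty([0,R))$ equal to $t^{d-1}/(d-1)!$ near $0$. For smooth $g$, integrating by parts $d$ times gives
$$g(0)=(-1)^d\int_0^R\phi\,g^{(d)}\,dt-\int_0^R\phi^{(d)}g\,dt.$$
Suppose that $u$ is smooth near $x+\Gamma$, and apply this to $g(t)=u(x+t\theta)$. Average in $\theta$ against a function $\omega\in C^\infty(S^{n-1})$ supported in $\Sigma$ with $\int\omega=1$. The result is
$$u(x)=\sum_{|\alpha|=d}\int G_\alpha(z)\,\partial^\alpha u(x+z)\,dz+\int\rho(z)\,u(x+z)\,dz,$$
where
$$G_\alpha(t\theta)=(-1)^d\frac{d!}{\alpha!}\,t^{1-n}\phi(t)\,\theta^\alpha\omega(\theta),\qquad\rho(t\theta)=-t^{1-n}\phi^{(d)}(t)\,\omega(\theta).$$

These functions vanish outside $\Gamma$. The function $\rho$ is smooth, since it vanishes near $0$. Each $G_\alpha$ is smooth away from $0$ and homogeneous of degree $d-n$ near $0$. So $|D^jG_\alpha(z)|\le C_j|z|^{d-n-j}$ for all $j$, and in particular $G_\alpha\in W^{d-1,1}(\mathbb R^n)$.

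Insert (7) and integrate by parts $d-k$ times. With $H=(-1)^{d-k}\sum_\alpha P_\alpha(\partial)G_\alpha$, we obtain
$$u(x)=\int H(z)\,\mathbb Au(x+z)\,dz+\int\rho(z)\,u(x+z)\,dz.\tag{8}$$
The kernel $L=(H,\rho\,\mathrm{Id}_V)$ vanishes outside $\Gamma$, lies in $W^{k-1,1}(\mathbb R^n)$, and satisfies $|D^jL(z)|\le C_j|z|^{k-n-j}$.

**General $u$.** Let $u\in W^{\mathbb A,1}(\Omega)$ and let $S\subset\Omega_\Gamma$ be compact. Then $S+\Gamma$ is a compact subset of $\Omega$, and on it the mollifications of $u$ and $\mathbb Au$ converge in $L^1$. So (8) holds almost everywhere in $\Omega_\Gamma$; that is, $u(x)=\int L(z-x)F(z)\,dz$. Differentiating this convolution gives (6) and (5) with $K=(-1)^{|\beta|}\partial^\beta L$. ∎

## 4. Proof of Theorem A

**Choosing a cone.** Fix a cone $\Gamma$. Since $n\ge2$, it contains three cones $\Gamma_1,\Gamma_2,\Gamma_3$ whose caps have mutual distance at least $4\varepsilon$, for some $\varepsilon\in(0,\frac12]$. (Two cones suffice for Theorem A. The third is for Section 5.) They have the following property.

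> **(S)** For any $x,y\in\mathbb R^n$, at least two of the three indices $i$ satisfy $w(x,y,z)\ge\varepsilon$ for all $z\in x+\Gamma_i$ with $z\ne x$.

To see this, write $y-x=s\theta$ and $z-x=t\theta'$ with $s,t\geq 0$ and unit vectors $\theta,\theta'$. Then
$$(y-z)\cdot(\theta-\theta')=\tfrac12(s+t)|\theta-\theta'|^2,$$
so $w\ge\frac12|\theta-\theta'|$. At most one of the caps is at distance less than $2\varepsilon$ from $\theta$, and (S) follows.

**(a)⇒(b).** Let $|\beta|\le k-1$ and $d\mu=|F|\,dz$. For almost every $x\in\Omega_\Gamma$, formula (6) holds for all three cones $\Gamma_i$. Given such an $x$ and any $y$, choose $i$ by (S). Then
$$|\partial^\beta u(x)|\le C\int_{x+\Gamma_i}\frac{d\mu(z)}{|x-z|^{n-1}}\le\frac C\varepsilon\int\frac{w(x,y,z)}{|x-z|^{n-1}}\,d\mu(z).$$
Lemma 1, with $p=n/(n-1)$ and $\delta=1$, gives
$$\|\partial^\beta u\|_{L^{n/(n-1)}(\Omega_\Gamma)}\le C\|F\|_{L^1}.$$
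Finitely many of the open sets $\Omega_\Gamma$ cover $\Omega$, so (b) follows.

**(a)⇒(d).** By (6), it suffices to show that $F\mapsto\int K(z-\cdot)F(z)\,dz$ is compact from $L^1(\Omega)$ to $L^q(\Omega)$. The norm of this operator is at most $\|K\|_{L^q}$, which is finite by (5). Approximate $K$ in $L^q$ by kernels in $C_c^\infty$. The corresponding operators are compact by the Arzelà–Ascoli theorem, and they converge in norm.

**(a)⇒(a′).** If $\mathbb Au=0$, then $u$ is a polynomial of degree less than $d$, by (7).

The implications (b)⇒(b′), (b)⇒(c) and (d)⇒(e) are trivial. It remains to prove the following.

**If (a) fails, then (a′), (b′), (c) and (e) fail.** Let $\mathbb A[\xi]v=0$ with nonzero $\xi\in\mathbb C^n$ and $v\in V+iV$. Replacing $\xi$ by $i\xi$ if necessary, we may assume $\eta=\operatorname{Re}\xi\ne0$. For $t>0$ let
$$u_t(x)=c_t\,e^{t\xi\cdot x}v,\qquad\text{with }c_t>0\text{ chosen so that }\|u_t\|_{L^1(\Omega)}=1.$$
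These functions are linearly independent and satisfy $\mathbb Au_t=0$, so (a′) fails.

Their real and imaginary parts are smooth on $\mathbb R^n$ and bounded in $W^{\mathbb A,1}(\Omega)$. For every $x\in\Omega$,
$$|u_t(x)|=\Big(\int_\Omega e^{t\eta\cdot(y-x)}\,dy\Big)^{-1}\longrightarrow0\qquad\text{as }t\to\infty,$$
because $\{y\in\Omega:\eta\cdot(y-x)>0\}$ has positive measure.

Under (e), a subsequence would converge in $L^1$, necessarily to $0$. Under (c), the family would be bounded in $L^p$, so it would converge to $0$ in $L^1$ by Vitali's theorem. Both conclusions contradict $\|u_t\|_{L^1}=1$.

The argument for (c) also rules out (b′) when $k=1$. When $k\ge2$, (b′) fails because $\|D^{k-1}u_t\|_{L^1}=c\,t^{k-1}\to\infty$. ∎

## 5. The Besov refinement

This section is not needed for Theorem A. It shows that the same two lemmas also give [7, Theorem 1.4].

Let $B^s_{p,q}(\Omega)$ be the space of restrictions to $\Omega$ of elements of the usual Besov space $B^s_{p,q}(\mathbb R^n)$. For $s>0$ and bounded Lipschitz $\Omega$, this agrees with the definition by differences used in [7]; see [5]. We use three textbook facts [15, 5], in which all integrability exponents lie in $(1,\infty)$.

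- **(B1)** For bounded Lipschitz $\Omega$, an integer $j\ge0$ and $0<\sigma<1$, the space $B^{j+\sigma}_{p,p}(\Omega)$ is the Sobolev–Slobodeckij space $W^{j+\sigma,p}(\Omega)$.
- **(B2)** $B^{s_0}_{p_0,q_0}\hookrightarrow B^{s_1}_{p_1,q_1}$ if $s_0\ge s_1$, $s_0-n/p_0=s_1-n/p_1$ and $q_0\le q_1$.
- **(B3)** $B^s_{p,q}\hookrightarrow L^p$ if $s>0$. Also, $B^0_{p,q}(\mathbb R^n)$ embeds in the Bessel potential space $H^{-1/2}_p(\mathbb R^n)$.

**Theorem B.** *Let $\Omega$ be a ball, $s\in[k-1,k)$, $q\in(1,\infty)$ and $p_s=n/(n-k+s)$. Then $\mathbb A$ is $\mathbb C$-elliptic if and only if*
$$\|u\|_{B^s_{p_s,q}(\Omega)}\le C\|u\|_{W^{\mathbb A,1}(\Omega)}\qquad\text{for all }u\in C^\infty(\overline\Omega,V).\tag{9}$$
*In that case the inequality holds on every bounded Lipschitz domain $\Omega$, for all $u\in W^{\mathbb A,1}(\Omega)$.*

*Proof of sufficiency.* For $0<\sigma<1$, put $a=n-1+\sigma$ and $p=n/a\in(1,2)$. Note that $(n-1)p=n-\sigma p$. Take $\sigma$ so close to $1$ that $k-1+\sigma\ge s$ and $p\le q$. By (B1), (B2) and Theorem A, it suffices to prove that, for $g=\partial^\beta u$ with $|\beta|=k-1$,
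$$\int_\Omega\int_\Omega\frac{|g(x)-g(x')|^p}{|x-x'|^{n+\sigma p}}\,dx'\,dx\le C\|F\|_{L^1}^p.$$

Since $\Omega$ is Lipschitz, every point of $\overline\Omega$ has a neighbourhood whose intersection with $\Omega$ lies in some $\Omega_\Gamma$. By compactness, there are finitely many cones and an $r_0>0$ such that any $x,x'\in\Omega$ with $|x-x'|<r_0$ lie in a common $\Omega_\Gamma$. The remaining pairs contribute at most $C\|g\|_{L^p}^p$, which Theorem A controls. So it is enough to fix $\Gamma$ and bound the $L^p(\Omega_\Gamma)$ norm of
$$U(x)=\Big(\int_{\Omega_\Gamma}\frac{|g(x)-g(x')|^p}{|x-x'|^{n+\sigma p}}\,dx'\Big)^{1/p}.$$
We verify (1), up to a constant, with $\delta=\sigma$ and $d\mu=|F|\,dz$.

By (5), the kernels of the three cones $\Gamma_i$ satisfy $|K(z-x)-K(z-x')|\le C\kappa$, where
$$\kappa=\begin{cases}|x-x'|\,|x-z|^{-n}&\text{if }|x-x'|\le\frac12|x-z|,\\ |x-z|^{1-n}+|x'-z|^{1-n}&\text{otherwise.}\end{cases}$$
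Given $x,x',y$, some index $i$ satisfies (S) for both $(x,y)$ and $(x',y)$. Use (6) for that cone at both $x$ and $x'$. A point $z$ can contribute to $g(x)-g(x')$ only if $x'$ belongs to
$$E=E(x,y,z)=\big\{x':\ w(x,y,z)\ge\varepsilon\ \text{ or }\ w(x',y,z)\ge\varepsilon\big\}.$$
Thus $|g(x)-g(x')|\le C\int\kappa\,\mathbf 1_E(x')\,d\mu(z)$, and this bound no longer depends on $i$. By Minkowski's integral inequality, for almost every $x\in\Omega_\Gamma$ and every $y$,
$$U(x)\le C\int Q^{1/p}\,d\mu(z),\qquad Q=\int_E\frac{\kappa^p\,dx'}{|x-x'|^{n+\sigma p}}.$$
Write $w=w(x,y,z)$. It remains to show that
$$Q\le C\,w^{\sigma p}\,|x-z|^{-n}.\tag{10}$$

*Case $w\ge\varepsilon/6$.* Enlarge $E$ to $\mathbb R^n$. The integral converges at $x'=x$ because $\sigma<1$, at $x'=z$ because $(n-1)p<n$, and at infinity because $\sigma>0$. By scaling it equals $C|x-z|^{-n}$, which gives (10).

*Case $w<\varepsilon/6$.* From $|y-z|\le w(2|x-z|+|y-z|)$ we get $|y-z|\le3w|x-z|$. Every $x'\in E$ now has $w(x',y,z)\ge\varepsilon$, so
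$$|x'-z|\le\frac{|y-z|}{\varepsilon}\le\frac{3w}{\varepsilon}|x-z|<\frac12|x-z|.$$
On $E$ we therefore have $|x-x'|>\frac12|x-z|$ and $\kappa\le2|x'-z|^{1-n}$. Hence
$$Q\le\frac{C}{|x-z|^{n+\sigma p}}\int_{|x'-z|\le3w|x-z|/\varepsilon}|x'-z|^{\sigma p-n}\,dx'=C'\,w^{\sigma p}|x-z|^{-n}.$$

This proves (10), and Lemma 1 gives $\|U\|_{L^p(\Omega_\Gamma)}\le C\|F\|_{L^1}$.

*Proof of necessity.* Suppose that $\mathbb A$ is not $\mathbb C$-elliptic. If $s>0$, then (9) and (B3) would bound the smooth functions $u_t$ of Section 4 in $L^{p_s}$. We showed there that this is impossible.

The remaining case is $s=0$ and $k=1$, where $p_s=n/(n-1)$. By (B3), duality and interpolation, (9) would imply
$$\Big|\int u\cdot\varphi\Big|\le C\|u\|_{W^{\mathbb A,1}(\Omega)}\,\|\varphi\|_{L^n}^{1/2}\,\|\varphi\|_{W^{1,n}}^{1/2}\tag{11}$$
for smooth $u$ and $\varphi\in C_c^\infty(\Omega)$, both with values in $V+iV$.

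Choose coordinates and normalise $\xi$ so that $\Omega$ is the unit ball and $\operatorname{Re}\xi=e_n$. Put $u=e^{t(\xi\cdot x-1)}v$ and $\lambda=t^{-(n+1)/2}$. Then
$$\|u\|_{W^{\mathbb A,1}(\Omega)}\le C\int_0^2e^{-t\tau}\tau^{(n-1)/2}\,d\tau\le C\lambda.$$
Fix a nonzero smooth $\psi\ge0$ with compact support in $\{y:y_1^2+\dots+y_{n-1}^2<1,\ 1<y_n<2\}$, and let
$$\varphi(x)=\psi\big(\sqrt t\,x_1,\dots,\sqrt t\,x_{n-1},\,t(1-x_n)\big)\,\overline{u(x)}.$$
For $t\ge2$ this function is supported in $\Omega$, and
$$\int u\cdot\varphi=c\lambda\quad(c>0),\qquad\|\varphi\|_{L^n}\le C\lambda^{1/n},\qquad\|\varphi\|_{W^{1,n}}\le Ct\lambda^{1/n}.$$
So (11) gives $c\le Ct^{1/2}\lambda^{1/n}=Ct^{-1/(2n)}$, which is false for large $t$. ∎
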